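\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[all]{xy}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Setting}[Theorem]{Setting}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\g}{\mathfrak g}
\newcommand{\hg}{\widehat{\mathfrak g}}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fP}{\mathfrak P}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\BM}{\mathrm{BM}}
\newcommand{\sE}{\mathsf E}
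\newcommand{\sF}{\mathsf F}
\newcommand{\sH}{\mathsf H}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\hgt}{ht}

\title{Weyl group actions on BPS cohomology and quiver varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For an arbitrary quiver, we compute the action of the Weyl group on the preprojective BPS Lie algebra: a simple reflection acts by applying the reflection functor to tautological classes. It follows that, in every cohomological degree, the Springer action on the cohomology of a smooth quiver variety is the action on a zero weight space of this Lie algebra. This answers a question of Davison and Hennecart. As an application, we express the graded characters of these Springer representations, in all simply laced types, as sums of Kac polynomials weighted by roots of unity.
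\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}

The Weyl group of a quiver acts on the cohomology of its quiver varieties in two ways.

The first action is topological. One deforms the moment map equation, applies a reflection functor to the deformed variety, and returns to the central fiber by parallel transport \cite{Nak1, Lus, Maf, Nak3}. This is the analog of Springer's action on the cohomology of a flag variety. It preserves the cup product, and it is the main tool in the proofs of Kac's positivity conjecture in \cite{HLR, DGT}.

The second action is algebraic. The cohomology of a smooth quiver variety is a root space of the \textit{BPS Lie algebra}, which is the positive half of a generalized Kac--Moody algebra \cite{DHS}. Each vertex without loops gives an $\fsl_2$-triple, and hence an operator
\begin{equation}\label{eq:sigma}
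\sigma_i=\exp(\ad e_i)\exp(-\ad f_i)\exp(\ad e_i).
\end{equation}
This operator is defined for all dimension vectors, including the divisible ones, for which no generic stability condition exists. Its definition involves many root spaces at once and makes no reference to a cup product.

Davison and Hennecart use both actions in their work on tautological classes, and ask how they are related \cite[\S 1.4]{DH}. We prove that they coincide. The proof gives a formula for $\sigma_i$ on the whole BPS Lie algebra, and the comparison determines the characters of the topological action.

\subsection{Reflections of tautological classes}

Let $Q=(Q_0,Q_1)$ be a finite quiver, with loops and multiple arrows allowed. Write $\alpha_i$ for the coordinate vectors of $\Z^{Q_0}$ and $(-,-)$ for the symmetrized Euler form. A loop-free vertex $i$ defines a reflection $s_i(d)=d-(d,\alpha_i)\alpha_i$.

Let $\fM_d$ be the stack of $d$-dimensional modules over the preprojective algebra. Its Borel--Moore homology contains the BPS cohomology and its affinization,
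$$\g_d\subseteq \hg_d\subseteq H^{\BM}(\fM_d).$$
By \cite{DH}, we have $\hg_d=R_d\cap v_d$. Here $v_d$ is the reduced virtual class, and $R_d$ is the polynomial ring in the Chern classes of the tautological bundles $V_j$.

Let $N$ be the sum of the bundles $V_j$ over all edges joining $i$ to another vertex $j$. If $s_id\in\N^{Q_0}$, define a ring homomorphism $r_i\colon R_d\to R_{s_id}$ by
\begin{equation}\label{eq:ri}
r_i\bigl(c_m(V_i)\bigr)=c_m(N-V_i),\qquad r_i\bigl(c_m(V_j)\bigr)=c_m(V_j)\quad (j\neq i).
\end{equation}

\begin{Theorem}\label{intro:A}
$($Theorem \ref{thm:main}, Corollary \ref{cor:ring}$)$
Let $i$ be a loop-free vertex. The action of the $i$th $\fsl_2$-triple extends from $\bigoplus_{d\notin\N\alpha_i}\g_d$ to $\bigoplus_{d\notin\N\alpha_i}\hg_d$, and
$$\sigma_i(P\cap v_d)=\pm\, r_i(P)\cap v_{s_id}\qquad\text{for all }P\in R_d.$$
The sign does not depend on $P$, and it is $+$ if $s_id=d$. In particular, the ring $R_d/\mathrm{Ann}(v_d)$ depends only on the Weyl group orbit of the positive root $d$.
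\end{Theorem}

We sketch the proof. Consider the open substack of modules which do not contain the simple module $S_i$. Restriction to it is injective on $\hg_d$, and it kills one of the two Hall products in the commutator with $e_i$. The other product is induced by a correspondence between cotangent bundles of Grassmannians, which does not depend on the relations at the remaining vertices. So each root string in $\hg$ is a quotient of one universal $\fsl_2$-module. There $\sigma_i$ can be computed by torus localization.

\subsection{Springer actions}

Let $d$ be an indivisible root and $X_d$ the quiver variety for a generic stability condition, so that $\g_d\cong H^*(X_d)$. Let
$$m_i\colon H^*(X_d)\to H^*(X_{s_id})$$
be the monodromy operator given by the reflection functor (Definition \ref{def:mon}).

\begin{Theorem}\label{intro:B}
$($Theorem \ref{thm:mon}, Corollary \ref{cor:legs}$)$
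For $d\neq\alpha_i$ we have $m_i=\pm\sigma_i$, and $m_i=\sigma_i$ if $s_id=d$. In particular, for a quiver with full legs, the Springer action of \cite{DGT, DH} equals the action defined by the real root subalgebras attached to the legs.
\end{Theorem}

\subsection{Characters}

Let $J$ be a set of loop-free vertices which spans a subgraph of finite type. Assume $d\neq0$ and $(d,\alpha_j)=0$ for all $j\in J$, so that the finite Weyl group $W_J$ acts on $\g_d$. Let $A_d(q)$ be the Kac polynomial.

\begin{Theorem}\label{intro:C}
$($Theorem \ref{thm:char}$)$
Let $w\in W_J$ be elliptic. In the adjoint group of type $J$, let $t_w$ be an element of the maximal torus which is conjugate to a lift of $w$. Then
$$\sum_m\tr\bigl(w\mid \g_d^{-2m}\bigr)\,q^m=\sum_{\gamma\in\Z^J}\gamma(t_w)\,A_{d+\gamma}(q).$$
If $d$ is an indivisible root, the left hand side is $\sum_m\tr\bigl(w\mid H^{\dim X_d-2m}(X_d)\bigr)q^m$ for the Springer action.
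\end{Theorem}

Every element of $W_J$ is conjugate to an elliptic element of a standard parabolic subgroup. Kac polynomials are given by Hua's formula \cite{Hua}. So the theorem computes the whole graded character.

\subsection*{Related works}

Parts of Theorem \ref{intro:B} were known. For the top homology of Springer fibers in type $A$, the relation between Springer's action and Ginzburg's action of $\fsl_n$ \cite{Gin} is due to Braverman and Gaitsgory \cite{BG}. For framed quiver varieties, Cautis, Kamnitzer and Licata \cite{CKL} lift the operators $\sigma_i$ to derived equivalences. Bezrukavnikov and Losev \cite{BL} identify Rickard functors for quantized quiver varieties with wall-crossing functors, which compares the two actions on top homology. The new points here are the formula of Theorem \ref{intro:A}, which also covers singular stacks and divisible dimension vectors, the comparison in all degrees, and the character formula.

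For symmetric groups acting through legs, characters were computed by Hausel, Letellier and Rodriguez-Villegas \cite{HLR} and by Letellier \cite{Let}, by counting points over finite fields. Theorem \ref{intro:C} needs no legs, and it includes types $D$ and $E$.

Three ingredients of the proof come from earlier work. The reduction to Grassmannians at one vertex is due to Nakajima \cite{Nak1, Nak2}. The computation in \S\ref{sec:gr} is the rank one case of Ginzburg's construction, carried out by localization as in \cite{Vas}. The passage from traces on a zero weight space to character values goes back to Kostant \cite{Kos2}; see also \cite{Ree}.

\section{Preprojective BPS cohomology}\label{sec:bps}

In this section, we fix notation and state the results on BPS cohomology that we use. Varieties are defined over $\C$, and (co)homology has rational coefficients. Scalars are extended to $\C$ when an algebraic group acts.

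\subsection{Preprojective stacks}

Let $\overline Q$ be the double of $Q$. For $0\ne d\in\N^{Q_0}$, put $G_d=\prod_j\GL(d_j)$, and let $\gl_d^0\subseteq \mathrm{Lie}(G_d)$ be the subspace on which the sum of the traces vanishes. The moment map is
$$\mu\colon \Rep(\overline Q,d)\to\gl_d^0,\qquad \mu(x)=\sum_{h\in Q_1}[x_h,x_{h^*}],$$
and $\fM_d=[\mu^{-1}(0)/G_d]$. Write
$$p(d)=1-\tfrac12(d,d),\qquad R_d=H^*_{G_d}(\mathrm{pt})=\Q[c_m(V_j):j\in Q_0,\ 1\leqslant m\leqslant d_j].$$

For a section $s$ of a vector bundle, $s^!$ denotes the refined Gysin pullback to its zero locus. Refined Gysin pullbacks commute with each other, with flat pullbacks, with proper pushforwards and with cap products, see \cite[Ch.~6, 19]{Ful} and \cite[Ch.~2, 8]{CG}.

\begin{Definition}
The \textit{reduced virtual class} is
$$v_d=\mu^![\Rep(\overline Q,d)]\in H^{\BM}(\fM_d).$$
We denote its annihilator by $I_d\subseteq R_d$.
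\end{Definition}

\subsection{Hall products}\label{sec:hall}

Let $d=d_1+d_2$. Fix a graded subspace of dimension $d_1$, with stabilizer $\mathsf P\subseteq G_d$. Let $\Rep_{d_1,d_2}$ be the space of representations of $\overline Q$ which preserve it. Let $\mathfrak Z$ be the preimage of $\fM_{d_1}\times\fM_{d_2}$ under the smooth map
$$[\Rep_{d_1,d_2}/\mathsf P]\to[\Rep(\overline Q,d_1)/G_{d_1}]\times[\Rep(\overline Q,d_2)/G_{d_2}].$$
On $\mathfrak Z$, the off-diagonal block of $\mu$ is a section $s$ of a vector bundle, and its zero locus is proper over $\fM_d$.

The \textit{Hall product} \cite{SV, YZ} is the pullback to $\mathfrak Z$, followed by $s^!$ and the pushforward to $\fM_d$. It is twisted by a sign depending only on $(d_1,d_2)$, whose value plays no role below.

\subsection{BPS Lie algebras}

Give $H^{\BM}_{l}(\fM_d)$ the cohomological degree $-l-(d,d)$. Then $v_d$ has degree $-2p(d)$. There are graded subspaces $\g_d\subseteq\hg_d\subseteq H^{\BM}(\fM_d)$ such that $\g=\bigoplus\g_d$ and $\hg=\bigoplus\hg_d$ are closed under the commutator of the Hall product \cite{DM, Dav2}. For a loop-free vertex $i$, the space $\g_{\alpha_i}$ is spanned by the fundamental class $e_i$ of $\fM_{\alpha_i}=B\C^*$.

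Let $\theta\in\Q^{Q_0}$ satisfy $\theta\cdot d=0$. A module of dimension $d$ is \textit{$\theta$-semistable} if $\theta\cdot\dim U\leqslant0$ for every submodule $U$. Such modules form an open substack $\fM^\theta_d$. If $d$ is indivisible and $\theta$ is generic, then $\fM_d^\theta$ is a trivial $\C^*$-gerbe over the smooth quiver variety $X_d$, and $v_d$ restricts to its fundamental class.

\begin{Theorem}\label{thm:known}
Let $Q$ be any quiver.
\begin{enumerate}[(i)]
\item (\cite{Dav1}) The space $\g_d$ lies in even degrees, and $\sum_m\dim\g_d^{-2m}\,q^m=A_d(q)$.
\item (\cite{DHS}) The Lie algebra $\g$ is the positive half of a cohomologically graded generalized Kac--Moody algebra with bilinear form $(-,-)$. Its real Chevalley generators are the elements $e_i$ for loop-free $i$, and they have degree $0$.
\item (\cite[Lem.~4.7]{Tod}, see also \cite{DH}) For every $\theta$ with $\theta\cdot d=0$, restriction to $\fM_d^\theta$ is injective on $\hg_d$. If $d$ is indivisible and $\theta$ is generic, it maps $\g_d$ onto $H^*(X_d)\cap[\fM_d^\theta]$.
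\item (\cite[Thm.~1.1]{DH}) We have $\hg_d=R_d\cap v_d$.
\end{enumerate}
\end{Theorem}

By (ii), $e_i$ belongs to a triple $(e_i,h_i,f_i)$ which acts on $\bigoplus_{d\notin\N\alpha_i}\g_d$. The action is locally finite, and $h_i$ acts on $\g_d$ by the scalar $(d,\alpha_i)$. This defines the operator \eqref{eq:sigma}.

\section{Cotangent bundles of Grassmannians}\label{sec:gr}

In this section, we compute the Weyl element in Ginzburg's representation of $\fsl_2$.

\subsection{Hecke correspondences}

Let $N$ be a vector space of dimension $n$. For $0\leqslant k\leqslant n$, let
$$T_k=T^*\Gr(k,N)=\{(V,\xi)\in\Gr(k,N)\times\End(N)\ :\ \xi(N)\subseteq V,\ \xi(V)=0\}.$$
Put $T_k=\varnothing$ for other values of $k$. Let $\fP_k$ be the smooth variety of triples $(V\subset V^+,\xi)$ with
$$\dim V=k,\qquad \dim V^+=k+1,\qquad \xi(N)\subseteq V,\qquad \xi(V^+)=0.$$
The projections
\begin{equation}\label{eq:hecke}
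\xymatrix{T_k&\fP_k\ar[l]_-{\pi_-}\ar[r]^-{\pi_+}&T_{k+1}}
\end{equation}
are proper and preserve $\xi$.

Let $G$ be a connected reductive group acting linearly on $N$. Define operators on
$$\mathbf H_G=\bigoplus_kH_G^*(T_k)$$
by the following formulas, in which $\pi_\pm$ are the maps \eqref{eq:hecke}:
$$\sE|_{H_G^*(T_k)}=(-1)^{n-k-1}\pi_{+*}\pi_-^*,\qquad \sF|_{H_G^*(T_{k+1})}=(-1)^k\pi_{-*}\pi_+^*,\qquad \sH|_{H_G^*(T_k)}=2k-n.$$

Over $H_G^*(\mathrm{pt})$, the ring $H_G^*(T_k)$ is generated by the Chern classes of $V$ and $N/V$, subject to $c(V)c(N/V)=c(N)$. Exchanging the two sets of generators gives a ring isomorphism
$$r\colon H_G^*(T_k)\to H_G^*(T_{n-k}),\qquad c(V)\mapsto c(N/V).$$

\subsection{The Weyl element}

\begin{Proposition}\label{prop:gr}
The operators $\sE,\sH,\sF$ define an action of $\fsl_2$ on $\mathbf H_G$. On $H_G^*(T_k)$ we have
$$\exp(\sE)\exp(-\sF)\exp(\sE)=(-1)^{k+k(n-k)}\,r.$$
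In particular, the sign is $+$ when $n=2k$.
\end{Proposition}

\begin{proof}
By the Leray--Hirsch theorem, $\mathbf H_G$ and all the operators are obtained from the case of $\GL(N)$ by extension of scalars. So we may assume $G=\GL(N)$.

Let $z_1,\dots,z_n$ be the weights of a maximal torus. Its fixed points in $T_k$ are indexed by the $k$-element subsets $I\subseteq\{1,\dots,n\}$. A class $f$ is determined by its restrictions $f(I)$. Put
$$\varepsilon_I=\prod_{a\in I,\ b\notin I}(z_b-z_a).$$
The tangent space of $T_k$ at $I$ has Euler class $(-1)^{k(n-k)}\varepsilon_I^2$.

The fixed points of $\fP_k$ are the pairs $I\subset K=I\sqcup\{c\}$. At such a point, the tangent weights of the variety of flags $V\subset V^+$ are
$$z_c-z_a,\qquad z_b-z_c,\qquad z_b-z_a\qquad(a\in I,\ b\notin K).$$
The weights of the fiber $\Hom(N/V^+,V)$ are $z_a-z_b$, for the same $a$ and $b$. The product of all these weights is $(-1)^{k(n-k-1)}\varepsilon_I\varepsilon_K$. The localization formula therefore gives
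\begin{equation}\label{eq:loc}
\frac{(\sE f)(K)}{\varepsilon_K}=\sum_{I\subset K,\ |I|=k}\frac{f(I)}{\varepsilon_I},\qquad\quad
\frac{(\sF g)(I)}{\varepsilon_I}=\sum_{K\supset I,\ |K|=k+1}\frac{g(K)}{\varepsilon_K}.
\end{equation}

Let $u_+,u_-$ be the standard basis of the two-dimensional representation of $\fsl_2$. Let $u_I$ be the $n$-fold tensor with $u_+$ in the positions $I$ and $u_-$ elsewhere. By \eqref{eq:loc}, the injective map
$$\mathbf H_G\to(\Q^2)^{\otimes n}\otimes\Q(z_1,\dots,z_n),\qquad f\mapsto\sum_I\frac{f(I)}{\varepsilon_I}\,u_I,$$
intertwines $\sE,\sH,\sF$ with the standard generators of $\fsl_2$. This proves the first claim.

The Weyl element $\sigma$ sends $u_+$ to $-u_-$ and $u_-$ to $u_+$. So $\sigma u_I=(-1)^ku_{I^c}$. Since $\varepsilon_{I^c}=(-1)^{k(n-k)}\varepsilon_I$, we obtain
$$(\sigma f)(I^c)=(-1)^{k+k(n-k)}f(I).$$
Finally, $(rf)(I^c)=f(I)$ by the definition of $r$.
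\end{proof}

\section{Hall products and reflections}\label{sec:main}

In this section, we show that each root string in $\hg$ is a quotient of the module $\mathbf H_G$, and we deduce Theorem \ref{intro:A}.

\begin{Setting}\label{set}
Fix a loop-free vertex $i$ and a nonzero dimension vector $d'$ with $d'_i=0$. Write
$$d(k)=d'+k\alpha_i,\qquad G=G_{d'},\qquad B=\Rep(\overline Q,d'),\qquad N=\bigoplus_{(h\colon i\to j)\in\overline Q_1}V_j,\qquad n=\dim N.$$
Then $(d(k),\alpha_i)=2k-n$ and $s_id(k)=d(n-k)$.
\end{Setting}

\subsection{An open substack}

A representation of $\overline Q$ of dimension $d(k)$ is a triple
$$(z,a,b)\in B\times\Hom(V_i,N)\times\Hom(N,V_i).$$
We absorb the signs coming from the orientation into $b$. Then the component of $\mu$ at $i$ is $ba$. The remaining components are $\mu_B(z)-\rho(ab)$, where $\mu_B$ is the moment map of $B$. The map $\rho\colon\End(N)\to\mathrm{Lie}(G)$ adds up the diagonal blocks belonging to each vertex, so it preserves the total trace.

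Let $\fM^\circ_k\subseteq\fM_{d(k)}$ be the open substack on which $a$ is injective. Its points are the modules with no submodule isomorphic to $S_i$. Denote restriction to $\fM^\circ_k$ by $\res$.

\begin{Lemma}\label{lem:inj}
The map $\res$ is injective on $\hg_{d(k)}$. In particular, $\hg_{d(k)}=0$ for $k>n$.
\end{Lemma}

\begin{proof}
Since $d'\neq0$, there is a $\theta$ with $\theta_i>0$ and $\theta\cdot d(k)=0$. A $\theta$-semistable module cannot contain $S_i$, so $\fM^\theta_{d(k)}\subseteq\fM^\circ_k$. Now apply Theorem \ref{thm:known}(iii). For $k>n$, the stack $\fM^\circ_k$ is empty.
\end{proof}

On $T_k$ we have $\tr\xi=0$. So there is a $G$-equivariant map
$$\nu\colon B\times T_k\to\gl^0_{d'},\qquad \nu(z,V,\xi)=\mu_B(z)-\rho(\xi).$$
Let $Y_k=\nu^{-1}(0)$.

\begin{Lemma}\label{lem:open}
We have $\fM^\circ_k\cong[Y_k/G]$. Under this isomorphism, $V_i$ is the tautological bundle $V$, and
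$$\res(v_{d(k)})=\nu^![B\times T_k].$$
\end{Lemma}

\begin{proof}
Where $a$ is injective, $\GL(V_i)$ acts freely and the map $(z,a,b)\mapsto ba$ is a submersion. The quotient of its zero locus by $\GL(V_i)$ is $B\times T_k$, with $V=a(V_i)$ and $\xi=ab$. The remaining equations become $\nu=0$.

Since $d'\ne0$, projection to the $i$th component gives an exact sequence
$$0\to\gl^0_{d'}\to\gl^0_{d(k)}\to\End(V_i)\to0.$$
Hence $\mu^!$ is the Gysin pullback for $ba$, followed by $\nu^!$. As $ba$ is a submersion, the first pullback sends the fundamental class to the fundamental class.
\end{proof}

Define
$$\kappa\colon\mathbf H_G\to\bigoplus_kH^{\BM}(\fM^\circ_k),\qquad \kappa(f)=f\cap\nu^![B\times T_k]\quad\text{for }f\in H^*_G(T_k).$$
The natural map $R_{d(k)}\to H^*_G(T_k)$ is surjective. We denote it by $P\mapsto\overline P$. Lemma \ref{lem:open} gives
\begin{equation}\label{eq:kappa}
\res(P\cap v_{d(k)})=\kappa(\overline P).
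\end{equation}

\subsection{Correspondences on zero loci}

The map $\nu$ depends only on $z$ and $\xi$. So it is also defined on $B\times\fP_k$, and its zero locus there is
$$Z_k=Y_k\times_{T_k}\fP_k=Y_{k+1}\times_{T_{k+1}}\fP_k.$$
The maps $\pi_\pm$ are proper maps between smooth varieties. They induce pushforwards $\pi_{\pm*}$ and refined pullbacks $\pi_\pm^!$ between the $G$-equivariant Borel--Moore homology groups of $Y_k$, $Z_k$ and $Y_{k+1}$.

\begin{Lemma}\label{lem:corr}
We have
$$\pi_{+*}\pi_-^!\circ\kappa=\kappa\circ\pi_{+*}\pi_-^*,\qquad \pi_{-*}\pi_+^!\circ\kappa=\kappa\circ\pi_{-*}\pi_+^*.$$
In particular, $\ker\kappa$ is an $\fsl_2$-submodule of $\mathbf H_G$.
\end{Lemma}

\begin{proof}
Let $f\in H_G^*(T_k)$. Since $\nu^!$ commutes with $\pi_-^!$ and with cap products,
$$\pi_-^!\kappa(f)=\nu^!\bigl(\pi_-^*f\cap[B\times\fP_k]\bigr).$$
Since $\nu^!$ commutes with proper pushforward,
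$$\pi_{+*}\pi_-^!\kappa(f)=\nu^!\bigl(\pi_{+*}\pi_-^*f\cap[B\times T_{k+1}]\bigr)=\kappa(\pi_{+*}\pi_-^*f).$$
The second identity follows by exchanging $\pi_+$ and $\pi_-$. The two identities show that $\sE$ and $\sF$ preserve $\ker\kappa$.
\end{proof}

\subsection{Compatibility with Hall products}

\begin{Proposition}\label{prop:hall}
There are signs $\eta_k$ such that, for all $x\in H^{\BM}(\fM_{d(k)})$,
$$\res\,[e_i,x]=\eta_k\,(-1)^{n-k-1}\,\pi_{+*}\pi_-^!(\res x).$$
\end{Proposition}

\begin{proof}
Up to signs, the commutator is the sum of two products. One is pushed forward from the stack of extensions with submodule $S_i$. The image of this stack does not meet $\fM^\circ_{k+1}$, so this product restricts to zero.

The other product comes from extensions with quotient $S_i$. Each step in \S\ref{sec:hall} commutes with restriction to open substacks. So we may compute on the open part $\mathfrak Z^\circ\subseteq\mathfrak Z$ where the map $a^+\colon V^+\to N$ of the larger module is injective. Here $V\subset V^+$ are the spaces of the two modules at the vertex $i$. At the other vertices the spaces agree, so $b$ takes values in $V$.

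Let $\widetilde T_k\to T_k$ be the projective bundle of subspaces $V^+\supset V$ of dimension $k+1$. As in Lemma \ref{lem:open},
$$\mathfrak Z^\circ=[Y_k\times_{T_k}\widetilde T_k/G].$$
The class $e_i$ is the fundamental class of $B\C^*$. So the class obtained on $\mathfrak Z^\circ$ is the flat pullback of $\res x$ along the projective bundle.

The moment map has an off-diagonal block only at $i$. This block is the section
$$s=\xi|_{V^+/V}\in\Hom(V^+/V,V).$$
The section $s$ is defined on all of $\widetilde T_k$, and its zero scheme there is the smooth subvariety $\fP_k$, of the expected codimension $k$. Therefore flat pullback followed by $s^!$ equals $\pi_-^!$. The final pushforward forgets $V$, so it equals $\pi_{+*}$.
\end{proof}

\subsection{The reflection formula}

\begin{Theorem}\label{thm:main}
In Setting \ref{set}, there is a unique action of $\fsl_2$ on $\bigoplus_k\hg_{d(k)}$ in which $e$ acts by $\ad e_i$ and $h$ acts on $\hg_{d(k)}$ by $2k-n$. It extends the action on $\bigoplus_k\g_{d(k)}$. For $0\leqslant k\leqslant n$ and $P\in R_{d(k)}$, we have
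$$\sigma_i\bigl(P\cap v_{d(k)}\bigr)=\pm\,r_i(P)\cap v_{d(n-k)}.$$
The sign is independent of $P$, and it is $+$ if $n=2k$.
\end{Theorem}

\begin{proof}
\textbf{Step 1.} We construct the action. Put $\tau_k=\eta_0\eta_1\cdots\eta_{k-1}$. By Lemma \ref{lem:inj} and \eqref{eq:kappa}, the formula
$$\phi(\overline P)=\tau_k\,P\cap v_{d(k)}\qquad(P\in R_{d(k)})$$
defines a map $\phi\colon\mathbf H_G\to\bigoplus_k\hg_{d(k)}$ with $\ker\phi=\ker\kappa$. It is surjective by Theorem \ref{thm:known}(iv). By Lemma \ref{lem:corr}, the action of $\fsl_2$ on $\mathbf H_G$ descends along $\phi$.

For $f\in H^*_G(T_k)$, Proposition \ref{prop:hall} and Lemma \ref{lem:corr} give
$$\res\,[e_i,\phi(f)]=\tau_k\eta_k\,\kappa(\sE f)=\res\phi(\sE f).$$
Both $[e_i,\phi(f)]$ and $\phi(\sE f)$ lie in $\hg_{d(k+1)}$. They are equal by Lemma \ref{lem:inj}. So $\sE$ descends to $\ad e_i$.

\textbf{Step 2.} We prove uniqueness and compatibility with $\g$. Let $U$ and $U'$ be $\fsl_2$-modules, each a direct sum of finitely many weight spaces. Then $\Hom(U,U')$ has the same property, so it is a sum of finite-dimensional modules. A map $U\to U'$ which commutes with $e$ and $h$ is a highest weight vector of weight zero. It is therefore invariant, so it commutes with $f$.

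Applied to the identity of $\bigoplus_k\hg_{d(k)}$, this gives uniqueness. Applied to the inclusion of $\bigoplus_k\g_{d(k)}$, it gives compatibility.

\textbf{Step 3.} By \eqref{eq:ri}, we have $r(\overline P)=\overline{r_i(P)}$. Proposition \ref{prop:gr} now gives
$$\sigma_i\bigl(P\cap v_{d(k)}\bigr)=(-1)^{k+k(n-k)}\,\tau_k\tau_{n-k}\;r_i(P)\cap v_{d(n-k)}.$$
For $n=2k$, the coefficient is $(-1)^{k+k^2}\tau_k^2=1$.
\end{proof}

\begin{Corollary}\label{cor:ring}
Let $d\neq\alpha_i$ be a positive root. Then $r_i$ induces an isomorphism of graded rings
$$R_d/I_d\xrightarrow{\ \cong\ }R_{s_id}/I_{s_id}.$$
\end{Corollary}

\begin{proof}
The operator $\sigma_i\colon\hg_d\to\hg_{s_id}$ is bijective. By Theorem \ref{thm:main}, $P\in I_d$ if and only if $r_i(P)\in I_{s_id}$, and the induced map is $\pm\sigma_i$.
\end{proof}

\begin{Corollary}
Let $d\notin\N\alpha_i$ and $l=-(d,\alpha_i)\geqslant0$. Then
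$$v_{s_id}=\pm\frac{(\ad e_i)^l}{l!}\,v_d.$$
\end{Corollary}

\begin{proof}
Write $d=d(k)$. By \eqref{eq:loc}, the operator $\sF$ sends $1\in H^0_G(T_k)$ to a class of degree $2(2k-n-1)<0$, hence to zero. So $v_d$ is killed by $f_i$ and has weight $-l$. On such a vector, $\sigma_i$ acts as $(\ad e_i)^l/l!$. Now take $P=1$ in Theorem \ref{thm:main}.
\end{proof}

\section{Springer actions}\label{sec:springer}

In this section, we recall the monodromy operators and compare them with the operators $\sigma_i$.

\subsection{Monodromy operators}

Let $d$ be an indivisible positive root and $\theta$ a generic stability condition. Let $\mathfrak z_d=\{\lambda\in\C^{Q_0}:\lambda\cdot d=0\}$. For $\lambda\in\mathfrak z_d$, put
$$\fM^\theta_d(\lambda)=[\mu^{-1}(\lambda)^{\theta\text{-ss}}/G_d].$$
These stacks form a smooth family over $\mathfrak z_d$. Restriction from the total space to any fiber is an isomorphism on cohomology, see \cite[Appendix]{CBV} and \cite{HLR, DGT}. This defines parallel transport
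\begin{equation}\label{eq:transport}
H^*(\fM^\theta_d)\cong H^*(\fM^\theta_d(\lambda)).
\end{equation}
The bundles $V_j$ are defined on the total space, so \eqref{eq:transport} is an isomorphism of $R_d$-algebras.

Let $i$ be loop-free with $d\neq\alpha_i$. Choose $\lambda\in\mathfrak z_d$ such that $\lambda\cdot c\neq0$ for all $c\in\Z^{Q_0}\setminus\Z d$. Define $\lambda'$ by $\lambda'\cdot c=\lambda\cdot s_ic$, and let $\theta'$ be generic for $s_id$. All solutions of $\mu=\lambda$ in dimension $d$ are simple representations of $\overline Q$, and so are all solutions of $\mu=\lambda'$ in dimension $s_id$. In particular, they are stable.

Since $\lambda_i\neq0$, the reflection functor \cite[\S5]{CBH} gives an isomorphism
$$\Phi_i\colon\fM^{\theta'}_{s_id}(\lambda')\xrightarrow{\ \cong\ }\fM^\theta_d(\lambda).$$
It keeps $V_j$ for $j\neq i$, and it replaces the direct summand $V_i\subseteq N$ by the complementary summand. Thus
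\begin{equation}\label{eq:Phi}
\Phi_i^*V_i\cong N/V_i,\qquad\Phi_i^*V_j\cong V_j\quad(j\neq i).
\end{equation}

\begin{Definition}[\cite{Nak1, Lus, Maf, Nak3}]\label{def:mon}
The \textit{monodromy operator}
$$m_i\colon H^*(\fM_d^\theta)\to H^*(\fM^{\theta'}_{s_id})$$
is the map $\Phi_i^*$, transported to the central fibers by \eqref{eq:transport}. It restricts to a map $H^*(X_d)\to H^*(X_{s_id})$.
\end{Definition}

\subsection{The comparison}

\begin{Theorem}\label{thm:mon}
Identify $\g_d$ with $H^*(X_d)$ and $\g_{s_id}$ with $H^*(X_{s_id})$ by Theorem \ref{thm:known}(iii). Then $m_i=\pm\sigma_i$. If $s_id=d$, then $m_i=\sigma_i$.
\end{Theorem}

\begin{proof}
By Theorem \ref{thm:known}(iv), every element of $\g_d$ has the form $P\cap v_d$. Since $v_d$ restricts to $[\fM^\theta_d]$, the corresponding cohomology class is the tautological class $P$.

By \eqref{eq:Phi} and the $R_d$-linearity of \eqref{eq:transport}, the operator $m_i$ sends this class to the tautological class $r_i(P)$. The latter corresponds to $r_i(P)\cap v_{s_id}$. We conclude by Theorem \ref{thm:main}.
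\end{proof}

\subsection{Quivers with legs}

We now specialize to the situation of \cite[\S1.3]{DH}. Let $d\neq0$ be any dimension vector of $Q$. At each vertex $i$ with $d_i>0$, attach a leg with vertices $(i,1),\dots,(i,d_i-1)$, and put $(i,0)=i$. Call the resulting quiver $Q^+$, and let $d^+_{(i,l)}=d_i-l$. The vector $d^+$ is indivisible, and it is fixed by the reflections at all new vertices. These generate $W=\prod_i\mathfrak S_{d_i}$. We assume that $d^+$ is a root, since otherwise $X_{d^+}$ is empty.

With the convention $V_{(i,d_i)}=0$, put
$$x_{i,l}=c_1(V_{(i,l-1)})-c_1(V_{(i,l)}),\qquad1\leqslant l\leqslant d_i.$$
For a suitable generic $\theta$, a Springer action of $W$ on $H^*(\fM^\theta_{d^+})$ and on $H^*(X_{d^+})$ is constructed in \cite{DGT, DH} from a small map. We need one property of it \cite[\S1.4]{DH}: the map
\begin{equation}\label{eq:x}
\Q[x_{i,l}]\to H^*(\fM^\theta_{d^+})
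\end{equation}
is surjective and $W$-equivariant, where $W$ permutes the variables.

On the other hand, the Lie algebra $\prod_i\fsl_{d_i}$ of the legs acts on
$$U=\bigoplus_{c\,:\ c|_{Q_0}=d}\g_c,$$
where $\g$ now denotes the BPS Lie algebra of $Q^+$. The zero weight space of $U$ is $\g_{d^+}\cong H^*(X_{d^+})$.

For a tuple $\boldsymbol\lambda$ of partitions $\lambda_i\vdash d_i$, write $S_{\boldsymbol\lambda}$ for the corresponding Schur module of $\prod_i\GL(d_i)$. Write $[\boldsymbol\lambda]$ for the corresponding Specht module of $W$.

\begin{Corollary}\label{cor:legs}
In the Springer action on $H^*(X_{d^+})$, the transposition $(l,l+1)\in\mathfrak S_{d_i}$ acts by $\sigma_{(i,l)}$. Moreover, there are graded vector spaces $M_{\boldsymbol\lambda}$ such that
$$U\cong\bigoplus_{\boldsymbol\lambda}M_{\boldsymbol\lambda}\otimes S_{\boldsymbol\lambda},\qquad
H^{*+2p(d^+)}(X_{d^+})\cong\bigoplus_{\boldsymbol\lambda}M_{\boldsymbol\lambda}\otimes[\boldsymbol\lambda]\otimes\mathrm{sgn}.$$
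\end{Corollary}

\begin{proof}
At the vertex $(i,l)$ we have $N=V_{(i,l-1)}\oplus V_{(i,l+1)}$. So $r_{(i,l)}$ exchanges $x_{i,l}$ and $x_{i,l+1}$, and it fixes the other variables. The first claim follows from Theorem \ref{thm:main} and \eqref{eq:x}.

Extend the action on $U$ to $\prod_i\GL(d_i)$ by giving $\g_c$ the weight whose $i$th component is
$$\bigl(c_{(i,l-1)}-c_{(i,l)}\bigr)_{1\leqslant l\leqslant d_i},\qquad c_{(i,d_i)}=0.$$
Its entries add up to $d_i$, and the last one is nonnegative. The set of weights is $W$-invariant, so all entries are nonnegative. Hence $U$ is a polynomial representation of degree $d_i$ in the $i$th factor. This gives the first decomposition.

By Schur--Weyl duality, the $(1,\dots,1)$ weight space of $S_{\boldsymbol\lambda}$ is $[\boldsymbol\lambda]$ under the action of permutation matrices. The matrix of $\sigma_{(i,l)}$ is a permutation matrix times a diagonal matrix with one entry $-1$. That diagonal matrix acts by $-1$ on this weight space, which gives the twist by $\mathrm{sgn}$.
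\end{proof}

\begin{Remark}
If each $\lambda_i$ has one row, then $M_{\boldsymbol\lambda}$ is the weight space of $U$ with empty legs. This is the BPS cohomology $\g_d$ of the original quiver. So the description of the sign component in \cite{HLR, DH} is one summand in Corollary \ref{cor:legs}.
\end{Remark}

\section{Characters}\label{sec:char}

In this section, we prove Theorem \ref{intro:C} and work out two examples.

\subsection{The character formula}

\begin{Setting}\label{set:J}
Let $J$ be a set of loop-free vertices whose full subgraph is a disjoint union of Dynkin diagrams. Let $d\ne0$ be a dimension vector with $(d,\alpha_j)=0$ for all $j\in J$. Denote by $\mathsf G_J$ the adjoint group of type $J$, by $\mathsf T_J$ its maximal torus, and by $W_J$ its Weyl group. We identify $\Z^J$ with the character lattice of $\mathsf T_J$, so that the $\alpha_j$ are the simple roots.
\end{Setting}

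An element $w\in W_J$ is \textit{elliptic} if it fixes no nonzero vector of $\Z^J$. Write $w$ as a product of simple reflections, and let $\dot w\in\mathsf G_J$ be the corresponding product of the elements $\sigma_j$. The element $\dot w$ has finite order, so it is conjugate to some $t_w\in\mathsf T_J$. We put $\g_c=0$ and $A_c=0$ for $c\notin\N^{Q_0}$.

\begin{Theorem}\label{thm:char}
In Setting \ref{set:J}, the operators $\sigma_j$ define an action of $W_J$ on $\g_d$. If $d$ is an indivisible root, this is the monodromy action on $H^*(X_d)$. For elliptic $w$, we have
\begin{equation}\label{eq:char}
\sum_m\tr\bigl(w\mid\g_d^{-2m}\bigr)\,q^m=\sum_{\gamma\in\Z^J}\gamma(t_w)\,A_{d+\gamma}(q).
\end{equation}
If $J$ is connected with Coxeter number $\mathsf h$, and $w$ is a Coxeter element, we may take
$$\gamma(t_w)=\exp\bigl(2\pi\sqrt{-1}\,\hgt(\gamma)/\mathsf h\bigr),$$
where $\hgt(\gamma)$ is the sum of the coordinates of $\gamma$.
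\end{Theorem}

\begin{proof}
The form is positive definite on $\Z^J$ and $d$ is orthogonal to $\Z^J$, so $d\notin\Z^J$. By Theorem \ref{thm:known}(ii), the space
$$U^m=\bigoplus_{\gamma\in\Z^J}\g^{-2m}_{d+\gamma}$$
is a module over $\mathrm{Lie}(\mathsf G_J)$, in which the summand indexed by $\gamma$ has weight $\gamma$.

This summand is zero unless $d+\gamma$ is a root. In that case
$$(d,d)+(\gamma,\gamma)=(d+\gamma,d+\gamma)\leqslant2,$$
which holds for only finitely many $\gamma$. So $U^m$ is finite-dimensional. Its weights lie in the root lattice, so it is a representation of $\mathsf G_J$.

The Weyl group acts on the zero weight space $\g_d^{-2m}$, and $s_j$ acts by $\sigma_j$. Theorem \ref{thm:mon} identifies this action with the monodromy action.

The element $\dot w$ maps the weight space of $\gamma$ to the weight space of $w\gamma$. If $w$ is elliptic, only $\gamma=0$ contributes to its trace. Hence
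$$\tr\bigl(w\mid\g_d^{-2m}\bigr)=\tr(\dot w\mid U^m)=\tr(t_w\mid U^m)=\sum_\gamma\gamma(t_w)\dim\g^{-2m}_{d+\gamma}.$$
Now \eqref{eq:char} follows from Theorem \ref{thm:known}(i).

The last claim is Kostant's theorem \cite{Kos1}: in the adjoint group, a lift of a Coxeter element is conjugate to the element of $\mathsf T_J$ on which every simple root takes the value $\exp(2\pi\sqrt{-1}/\mathsf h)$.
\end{proof}

\begin{Remark}
Setting \ref{set:J} is no real restriction. If $d$ is a real root, then $X_d$ is a point. If $d$ is imaginary, we may move it by the Weyl group so that $(d,\alpha_i)\leqslant0$ for all $i$. Its stabilizer is then generated by the simple reflections which fix it \cite[Prop.~3.12]{Kac}.

A connected component of the corresponding subgraph is either disjoint from the support of $d$ or contained in it. In the first case it acts trivially on $\g_d$. In the second case it has finite type, unless it is the whole support and is an affine Dynkin diagram \cite[Thm.~4.3]{Kac}. For indivisible $d$, the latter case is the classical one of a resolved Kleinian singularity.
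\end{Remark}

\subsection{Examples}

\begin{Example}
Let $Q$ be the star with five leaves, and let $d=(2;1,1,1,1,1)$. Then $X_d$ is a hyperpolygon space, and $A_d=q^2+5q+11$. Let $J=\{j\}$ be one leaf. The vector $d-\alpha_j$ is the minimal imaginary root of $\widetilde D_4$, and $d+\alpha_j$ is its reflection. So $A_{d\pm\alpha_j}=q+4$, and these are the only nonzero terms with $\gamma\neq0$. The graded trace of $s_j$ is
$$(q^2+5q+11)-2(q+4)=q^2+3q+3.$$
\end{Example}

\begin{Example}
Let $Q$ be $\widetilde D_4$, with an extra vertex $\infty$ joined to the extending vertex. Let $d=2\delta+\alpha_\infty$, and let $J$ be the finite diagram $D_4$. For a suitable $\theta$, the variety $X_d$ is the Hilbert scheme of two points on the resolved $D_4$ surface.

We have $p(d+\gamma)=2-\frac12(\gamma,\gamma)$. When this number is nonnegative, $d+\gamma$ is conjugate to $p(d+\gamma)\,\delta+\alpha_\infty$. With $\zeta=\exp(2\pi\sqrt{-1}/6)$, the terms of \eqref{eq:char} for a Coxeter element are as follows.
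$$
\begin{array}{c|c|c|c}
(\gamma,\gamma)&\text{number of }\gamma&A_{d+\gamma}&\sum\zeta^{\hgt(\gamma)}\\ \hline
0&1&q^2+5q+14&1\\
2&24&q+4&-5\\
4&24&1&6
\end{array}
$$
The graded trace is
$$(q^2+5q+14)-5(q+4)+6=q^2.$$

This can be checked independently. By G\"ottsche's formula, $H^2=\Q\oplus\mathfrak h$ and $H^4=\mathrm{Sym}^2\mathfrak h\oplus\mathfrak h$, where $\mathfrak h$ is the reflection representation. A Coxeter element has trace $-1$ on $\mathfrak h$ and trace $1$ on $\mathrm{Sym}^2\mathfrak h$, so its traces on $H^2$ and $H^4$ vanish.
\end{Example}

\end{document}
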